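\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fDia}[1]{|#1\rangle}
\newcommand{\bDia}[1]{\langle #1|}
\newcommand{\pv}{\sqsubseteq}
\newcommand{\vc}{\mathbin{;}}

\begin{document}

\title[Coherent confluence by a paving preorder]{Coherent confluence in globular Kleene algebras by a paving preorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the coherent Church-Rosser theorem of Calk, Goubault, Malbos and Struth for higher globular Kleene algebras, under its original hypotheses. Paving by higher cells defines a preorder that is compatible with whiskering, and the theorem follows from a two-step calculation in this preorder. The same preorder yields their coherent Newman's lemma. The termination hypothesis of that lemma has to be corrected, since the published statement has a counterexample on four points.
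\end{abstract}

\maketitle

\section{Introduction}

Confluence arguments in rewriting turn zig-zags into valleys. If $\phi$ stands for backward steps and $\psi$ for forward steps, the Church-Rosser theorem says that
\[
\phi^*\psi^*\le\psi^*\phi^*
\quad\Rightarrow\quad
(\phi+\psi)^*\le\psi^*\phi^* .
\]
This implication holds in every Kleene algebra~\cite{Struth02}. Newman's lemma, which derives its premise from $\phi\psi\le\psi^*\phi^*$ and termination, has calculational proofs in relation algebra~\cite{DBW97} and in modal Kleene algebra~\cite{DMS04,DMS11}.

Coherent confluence asks for more: the region between a zig-zag and its valley must be paved with prescribed higher cells. Such results underlie Squier's approach to coherence~\cite{SOK94}, and they have point-wise proofs for polygraphs~\cite{Polygraphs}, in type theory~\cite{KvR21} and in cubical categories~\cite{MMS25}. Calk, Goubault, Malbos and Struth introduced higher globular Kleene algebras in order to prove them without referring to individual cells~\cite{CGMS22}; the axioms were later revisited in~\cite{CMPS23}. The point-wise proofs do not apply in these algebras, where elements need not be sets of paths and a star need not be a supremum of powers. The proofs in~\cite{CGMS22} are the only ones we know in this generality, and the purpose of this article is to simplify them.

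\subsection*{Reduction up to paving}

The calculations in~\cite{CGMS22} carry the paving along inside nested modal operators. Each new tile is whiskered, composed with the previous ones and absorbed into a star. We keep only the relation $x\pv y$, read as ``every path in $x$ can be paved to a path in $y$''. One lemma shows that $\pv$ is a preorder that can be applied inside products. After that, no higher cell appears in any calculation.

\subsection*{Organisation and main results}

\subsubsection*{Higher Kleene algebras}
Section~\ref{S:prelim} recalls the axioms and the notions of filler. We write $K_j$ for the $j$-dimensional domain algebra of $K$. Juxtaposition denotes $i$-multiplication, and $\hat A=(\phi+\psi)^{*_i}A(\phi+\psi)^{*_i}$.

\subsubsection*{Coherent confluence}
Section~\ref{S:main} introduces the paving preorder and proves the first main theorem of~\cite{CGMS22}, as stated in Section~4.2 of that article.

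\begin{quote}
\textbf{Theorem~\ref{T:CR}.} \emph{In a globular modal $n$-Kleene algebra $K$, let $0\le i<j<n$ and $\phi,\psi\in K_j$. Every $i$-confluence filler $A$ for $(\phi,\psi)$ satisfies}
\[
(\phi+\psi)^{*_i}\le\fDia{\hat A^{*_j}}_j(\psi^{*_i}\phi^{*_i}).
\]
\end{quote}

The second main theorem of~\cite{CGMS22}, in its Section~4.3, is a coherent Newman's lemma. It assumes separately that $\psi$ is Noetherian and that $\phi$ is well-founded. In that form it is false (Proposition~\ref{P:counter}), for a reason already known in one dimension~\cite[Example~11.3]{DMS11}. We prove it under the assumption that $\phi$ and $\psi$ terminate \emph{jointly}, and add no other hypothesis.

\begin{quote}
\textbf{Theorem~\ref{T:Newman}.} \emph{Suppose moreover that $K_i$ is a complete Boolean algebra, that $K_j$ is continuous with respect to $i$-restriction and that $(\phi,\psi)$ is jointly $i$-terminating. Every local $i$-confluence filler $A$ for $(\phi,\psi)$ satisfies}
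\[
\phi^{*_i}\psi^{*_i}\le\fDia{\hat A^{*_j}}_j(\psi^{*_i}\phi^{*_i}).
\]
\end{quote}

For polygraphs the two termination hypotheses coincide, as explained in Section~\ref{SS:poly}.

\subsubsection*{Relation to earlier proofs}
Lemma~\ref{L:paving} takes the place of the preliminaries on whiskers in~\cite[Section~4.2]{CGMS22} and has about the same length. The two cases and nine modal inequalities of the Church-Rosser proof there become the two steps of~\eqref{E:CR}. The ten modal inequalities at the centre of the Newman proof become the three $\pv$-steps of~\eqref{E:Newman}. Our proofs use only the axioms and elementary laws of Kleene algebra.

Several ingredients are borrowed. The use of the interchange law for whiskering and the invariant for the star induction come from~\cite{CGMS22}. The induction for Newman's lemma and its three-tile calculation are those of~\cite{DBW97,DMS04,DMS11}. Treating paving as a congruence on individual paths is standard in the point-wise theory~\cite{SOK94,Polygraphs}. Our contribution is to express it as a preorder on an abstract globular Kleene algebra, where it lets the one-dimensional calculations prove the coherent theorems. Proposition~\ref{P:quotient} shows that this works for every quasi-identity of Kleene algebra.

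\section{Preliminaries on higher Kleene algebras}
\label{S:prelim}

This section contains the definitions needed to state the theorems. Modal Kleene algebras are taken from~\cite{DS11}, and their higher versions and the fillers from~\cite{CGMS22}.

\subsection{Modal Kleene algebras}

\subsubsection{Kleene algebras}
A \emph{dioid} is a semiring with idempotent addition, ordered by $x\le y\Leftrightarrow x+y=y$. A \emph{Kleene algebra} is a dioid with an operation $(-)^*$ that satisfies the unfold laws $1+xx^*\le x^*$ and $1+x^*x\le x^*$, and the \emph{star induction} laws
\[
y+xt\le t\;\Rightarrow\;x^*y\le t,
\qquad
y+tx\le t\;\Rightarrow\;yx^*\le t .
\]
All operations are monotone, and $x^*=1+xx^*=1+x^*x=x^*x^*$.

\subsubsection{Domain and codomain}
A Kleene algebra is \emph{modal} if it has maps $d$ and $r$ that preserve $0$ and $+$, take values below $1$, and satisfy
\begin{align*}
x&\le d(x)x, & d(xy)&=d(x\,d(y)), & d(r(x))&=r(x),\\
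x&\le x\,r(x), & r(xy)&=r(r(x)y), & r(d(x))&=d(x).
\end{align*}
The middle identities are called \emph{locality}. They imply that $d$ and $r$ are idempotent. The \emph{diamonds} are $\fDia{x}y=d(xy)$ and $\bDia{x}y=r(yx)$. We allow any argument $y$ in these formulas.

\subsection{Higher globular Kleene algebras}

\subsubsection{Axioms}
A \emph{globular modal $n$-Kleene algebra} consists of modal Kleene algebras $(K,+,0,\odot_i,1_i,(-)^{*_i},d_i,r_i)$, for $0\le i<n$, with common $K$, $+$ and $0$. We set $K_i=d_i(K)$. For $i<j$, the following laws are required.
\begin{enumerate}
\item[(G1)] $(x\odot_j x')\odot_i(y\odot_j y')\le(x\odot_i y)\odot_j(x'\odot_i y')$.
\item[(G2)] $1_j\odot_i1_j=1_j$, $\;d_j\circ d_i=d_i$ and $r_j\circ r_i=r_i$.
\item[(G3)] $d_j(x\odot_i y)=d_j(x)\odot_i d_j(y)$, and likewise for $r_j$.
\item[(G4)] $u\odot_i x^{*_j}\le(u\odot_i x)^{*_j}$ and $x^{*_j}\odot_i u\le(x\odot_i u)^{*_j}$ for $u\in K_j$.
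\item[(G5)] $d_i\circ d_j=d_i\circ r_j=d_i$ and $r_i\circ d_j=r_i\circ r_j=r_i$.
\end{enumerate}

\subsubsection{Notations}
\label{SSS:notation}
From now on we fix such an algebra $K$ and dimensions $0\le i<j<n$. We abbreviate
\[
xy=x\odot_i y,\qquad 1=1_i,\qquad x^*=x^{*_i},\qquad
x\vc y=x\odot_j y,\qquad d=d_j,
\]
and juxtaposition binds more tightly than the semicolon.

By (G2) we have $1\in K_i\subseteq K_j$, and the elements below $1_j$ are closed under $i$-multiplication. They are closed under $(-)^*$ as well, because $x\le1_j$ gives $1+x1_j\le1_j$. Moreover,
\begin{equation}
\label{E:sub}
x\le d(x)\quad\text{and}\quad x\le x\vc d(x)\qquad\text{whenever }x\le1_j .
\end{equation}
Indeed, $x\le d(x)\vc x\le d(x)$, and therefore $x\le x\vc r_j(x)\le x\vc r_j(d(x))=x\vc d(x)$.

\subsubsection{Fillers}
Fix $\phi,\psi\in K_j$. The \emph{zig-zags} and the \emph{valleys} are
\[
z=(\phi+\psi)^*\qquad\text{and}\qquad v=\psi^*\phi^*,
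\]
so that $v\le z\le1_j$. An element $A\in K$ is
\begin{enumerate}
\item a \emph{local $i$-confluence filler} for $(\phi,\psi)$ if $\phi\psi\le\fDia{A}_j v$,
\item an \emph{$i$-confluence filler} if $\phi^*\psi^*\le\fDia{A}_j v$,
\item an \emph{$i$-Church-Rosser filler} if $z\le\fDia{A}_j v$.
\end{enumerate}

\section{Coherent confluence up to paving}
\label{S:main}

We first define the paving preorder and establish its properties. We then prove the two theorems, and finish by discussing the termination hypothesis.

\subsection{The paving preorder}

Given $A\in K$, put $\hat A=zAz$ and $B=\hat A^{*_j}$. For $x,y\in K$, define
\[
x\pv y\quad\Leftrightarrow\quad d(x)\le d(B\vc y).
\]

\begin{lem}
\label{L:paving}
\leavevmode
\begin{enumerate}
\item[(a)] The relation $\pv$ is a preorder containing $\le$. If $x\pv y$ and $x'\pv y$, then $x+x'\pv y$.
\item[(b)] For $x\le1_j$, we have $x\pv y$ if and only if $x\le\fDia{B}_j y$.
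\item[(c)] If $x\pv y$ and $u\le z$, then $ux\pv uy$ and $xu\pv yu$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $x\pv y\pv t$, then locality gives
\[
d(x)\le d(B\vc d(y))\le d(B\vc d(B\vc t))=d(B\vc B\vc t)=d(B\vc t).
\]
The other claims hold because $1_j\le B$ and $d$ is additive.

(b) Use $x\le d(x)$ from~\eqref{E:sub} in one direction, and apply $d$ in the other.

(c) By (G4), $(\phi+\psi)B\le((\phi+\psi)\hat A)^{*_j}\le B$. Hence $uB\le zB\le B$ by star induction. Then~\eqref{E:sub} and (G1) give
\[
u(B\vc y)\le(u\vc d(u))(B\vc y)\le uB\vc d(u)y\le B\vc d(u)y .
\]
By (G3) and locality, it follows that
\[
d(ux)\le d(u)\,d(B\vc y)=d(u(B\vc y))\le d(B\vc d(u)y)=d(B\vc uy).
\]
Reversing all $i$-products in this argument proves $xu\pv yu$.
\end{proof}

Since $A\le B$, part (b) shows that $\phi^*\psi^*\pv v$ when $A$ is an $i$-confluence filler, and that $\phi\psi\pv v$ when $A$ is a local one. Below we use parts (a) and (c) without further mention.

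\subsection{The coherent Church-Rosser theorem}

\begin{thm}[Coherent Church-Rosser theorem]
\label{T:CR}
In a globular modal $n$-Kleene algebra $K$, let $0\le i<j<n$ and $\phi,\psi\in K_j$. If $A$ is an $i$-confluence filler for $(\phi,\psi)$, then $\hat A^{*_j}$ is an $i$-Church-Rosser filler:
\[
(\phi+\psi)^{*}\le\fDia{\hat A^{*_j}}_j(\psi^{*}\phi^{*}).
\]
\end{thm}

\begin{proof}
Let $w=\fDia{B}_j v$ be the right-hand side. We have $w\pv v$ by definition, and $(\phi+\psi)\psi^*\le\phi^*\psi^*\pv v$ by hypothesis. Hence
\begin{equation}
\label{E:CR}
(\phi+\psi)\,w\;\pv\;(\phi+\psi)\,\psi^*\phi^*\;\pv\;v\,\phi^*=v .
\end{equation}
Also $1\le v$, and $1+(\phi+\psi)w$ lies below $1_j$. So Lemma~\ref{L:paving}(b) gives $1+(\phi+\psi)w\le w$, and star induction gives $(\phi+\psi)^*\le w$.
\end{proof}

\subsubsection{Remarks}
Since $\psi\psi^*\le v$, the proof needs only $\phi\psi^*\pv v$. By symmetry, $\phi^*\psi\pv v$ is also sufficient. This covers the corollary on semi-confluence fillers in~\cite[Section~4.2]{CGMS22}.

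The next proposition is not needed for either theorem. It explains why one-dimensional calculations suffice: every quasi-identity of Kleene algebra remains true below $z$ when $\le$ is replaced by $\pv$. The construction is analogous to the quotient of a quantale by a nucleus~\cite{Rosenthal90}.

\begin{prop}
\label{P:quotient}
For every $A\in K$, identifying $x$ with $y$ when $x\pv y\pv x$ turns $Z=\{x\in K\mid x\le z\}$ into a Kleene algebra ordered by $\pv$.
\end{prop}

\begin{proof}
The set $Z$ is a Kleene subalgebra of $K$ in dimension $i$. By Lemma~\ref{L:paving}, its quotient is a dioid ordered by $\pv$. Suppose that $y+xt\pv t$ in $Z$, and put $t'=\fDia{B}_j t$. Since $t'\pv t$, we have $y+xt'\pv t$, that is, $y+xt'\le t'$. Thus $x^*y\le t'\pv t$. The other induction law is symmetric, and the unfold laws are inherited. Finally, $x\pv y$ gives $1+xy^*\pv y^*$ and hence $x^*\pv y^*$, so the star is well defined on the quotient.
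\end{proof}

\subsection{The coherent Newman's lemma}

\subsubsection{Termination and continuity}
As in~\cite{CGMS22}, the element $\psi$ is \emph{$i$-Noetherian} if $0$ is the only $q\in K_i$ with $q\le\fDia{\psi}_i q$, and $\phi$ is \emph{$i$-well-founded} if $0$ is the only $q\in K_i$ with $q\le\bDia{\phi}_i q$. We call $(\phi,\psi)$ \emph{jointly $i$-terminating} if, for all $q\in K_i$,
\begin{equation}
\label{E:joint}
q\le\bDia{\phi}_i q+\fDia{\psi}_i q\quad\Rightarrow\quad q=0 .
\end{equation}
For relations, this says that the union of $\psi$ and the converse of $\phi$ terminates. That is the usual hypothesis of Newman's lemma for two relations~\cite{DMS11}.

The algebra $K_j$ is \emph{continuous with respect to $i$-restriction} if
\[
x\,(\sup\nolimits_\alpha p_\alpha)\,y=\sup\nolimits_\alpha(x\,p_\alpha\,y)
\]
for all $x,y\in K_j$ and all families $(p_\alpha)$ in $K_i$ that have a supremum.

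\begin{thm}[Coherent Newman's lemma]
\label{T:Newman}
In a globular modal $n$-Kleene algebra $K$, let $0\le i<j<n$ and $\phi,\psi\in K_j$. Suppose that
\begin{enumerate}
\item $(K_i,+,0,\odot_i,1_i)$ is a complete Boolean algebra, with complement $\neg$,
\item $K_j$ is continuous with respect to $i$-restriction,
\item $(\phi,\psi)$ is jointly $i$-terminating.
\end{enumerate}
If $A$ is a local $i$-confluence filler for $(\phi,\psi)$, then $\hat A^{*_j}$ is an $i$-confluence filler:
\[
\phi^{*}\psi^{*}\le\fDia{\hat A^{*_j}}_j(\psi^{*}\phi^{*}).
\]
\end{thm}

\begin{proof}
Let $s$ be the supremum of all $p\in K_i$ with $\phi^*p\psi^*\pv v$. By (G3), this condition reads $d(\phi^*)\,p\,d(\psi^*)\le d(B\vc v)$, so continuity gives
\begin{equation}
\label{E:IH}
\phi^*s\psi^*\pv v .
\end{equation}
By Lemma~\ref{L:paving}(b), it remains to prove that $s=1$.

Put $q=\neg s$ and $p=\neg(\bDia{\phi}_i q+\fDia{\psi}_i q)$. Then $q\phi p\le q\phi\,r_i(q\phi)\,p=0$, so $\phi p=(s+q)\phi p\le s\phi$. Symmetrically, $p\psi\le\psi s$. As $p=pp$, we obtain $\phi p\psi\le s\phi\psi s$. Now apply $\phi\psi\pv v$ once and~\eqref{E:IH} twice, each time to the factor in brackets:
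\begin{equation}
\label{E:Newman}
\phi^*s\,[\phi\psi]\,s\psi^*
\;\pv\;[\phi^*s\psi^*]\,\phi^*s\psi^*
\;\pv\;\psi^*\,[\phi^*s\psi^*]
\;\pv\;v .
\end{equation}
Unfolding the two stars therefore yields
\[
\phi^*p\psi^*\le\phi^*+\psi^*+\phi^*(\phi p\psi)\psi^*\pv v .
\]
Hence $p\le s$. Taking complements gives $q\le\bDia{\phi}_i q+\fDia{\psi}_i q$, so $q=0$ by~\eqref{E:joint}.
\end{proof}

\subsubsection{Separate termination is not sufficient}
The statement in~\cite[Section~4.3]{CGMS22} assumes, in place of (3), that $\psi$ is $i$-Noetherian and $\phi$ is $i$-well-founded. It also assumes that $K$ is $k$-Boolean for some $i\le k<j$. This means that domain and codomain have complementary antidomain and anticodomain operations in dimensions up to $k$. To refute the statement, we place the classical example of two terminating relations that commute only locally, see~\cite[Example~11.3]{DMS11}, in a globular algebra.

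\begin{prop}
\label{P:counter}
There is a finite globular $0$-Boolean modal $2$-Kleene algebra that satisfies \textup{(1)} and \textup{(2)} for $i=0$ and $j=1$, with a $0$-well-founded $\phi\in K_1$, a $0$-Noetherian $\psi\in K_1$ and a local $0$-confluence filler for $(\phi,\psi)$, but with no $0$-confluence filler for $(\phi,\psi)$.
\end{prop}

\begin{proof}
Let $K$ be the set of binary relations on $X=\{1,2,3,4\}$. In dimension $0$, give it the usual Boolean modal Kleene algebra structure, and identify $K_0$ with the power set of $X$. In dimension $1$, put
\[
x\odot_1y=x\cap y,\qquad 1_1=x^{*_1}=X\times X,\qquad d_1=r_1=\mathrm{id}.
\]
This is again a modal Kleene algebra. Law (G1) follows from monotonicity of relational composition. In (G4) the right-hand sides are $X\times X$, and (G2), (G3) and (G5) are immediate. Conditions (1) and (2) hold because $K_0$ is a power set and composition preserves unions. Note that $K_1=K$ and $\fDia{A}_1v=A\cap v$. Take
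\[
\phi=\{(1,2),(2,3)\},\qquad\psi=\{(2,3),(3,4)\}.
\]
For nonempty $q\subseteq X$ we have $\min q\notin\bDia{\phi}_0q$ and $\max q\notin\fDia{\psi}_0q$. So $\phi$ is $0$-well-founded and $\psi$ is $0$-Noetherian. Next,
\[
\phi\psi=\{(1,3),(2,4)\}=\phi\phi\cup\psi\psi\subseteq v,
\]
so $X\times X$ is a local $0$-confluence filler. The pair $(1,4)$ belongs to $\phi^*\psi^*$. It does not belong to $v=\psi^*\phi^*$, since no $\psi$-step leaves $1$ and no $\phi$-step enters $4$. Thus $\phi^*\psi^*\subseteq A\cap v$ fails for every $A$.
\end{proof}

\subsubsection{Remark}
In this example, \eqref{E:joint} fails for $q=\{2,3\}$. The faulty step in~\cite[Section~4.3]{CGMS22} is the last equivalence in the derivation of the induction principle. It has the form
\[
\forall p\,(p\le a\wedge p\le b\Rightarrow p\le s)
\quad\Leftrightarrow\quad a\le s\wedge b\le s,
\]
where $a,b\in K_i$ are given by box operators. The left-hand side says only that $ab\le s$.

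\subsection{The case of polygraphs}
\label{SS:poly}

In~\cite[Section~4.4]{CGMS22} the two theorems are applied to an algebra of sets of cells over an $n$-polygraph $P$, with $i=n-1$ and $j=n$. There $\psi$ is the set of rewriting steps of $P$ and $\phi$ is the set of their inverses. For a set $q$ of $(n-1)$-cells, both $\bDia{\phi}_i q$ and $\fDia{\psi}_i q$ consist of the cells that rewrite in one step to an element of $q$. Condition~\eqref{E:joint} then says exactly that $\psi$ is $i$-Noetherian, that is, that $P$ terminates. Theorem~\ref{T:Newman} can therefore replace the published statement in that application, with no new assumption on $P$.

\end{document}
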